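\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Qu}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Leaf-wise intersections and Floer spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and Frauenfelder proved that a Hamiltonian diffeomorphism has a leaf-wise intersection point on a hypersurface of restricted contact type as soon as its Hofer norm is below the minimal period of a contractible Reeb orbit. We give a short proof, which follows the classical action along a solution of Floer's equation on the two-sphere. It uses no Lagrange multiplier, no Floer homology and no action selector.
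\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om=d\lambda)$ be an exact symplectic manifold which is convex at infinity. This means that $M$ is the union of a compact domain and an end $([1,\infty)\times V,d(f\beta))$, where $(V,\beta)$ is a closed contact manifold and $f$ is the first coordinate. Let $\Sigma\subset M$ be a closed hypersurface on which $\alpha:=\lambda|_\Sigma$ is a contact form, with Reeb vector field $R$ and Reeb flow $\theta^t$. A point $x\in\Sigma$ is a \emph{leaf-wise intersection point} of a map $\phi:M\to M$ if $\phi(x)$ lies on the Reeb trajectory through $x$. The following problem goes back to Moser \cite{Mos78}.

\begin{Qu}
Which elements of the group $\Ham_c(M,\om)$ of compactly supported Hamiltonian diffeomorphisms have a leaf-wise intersection point?
\end{Qu}

\begin{Def}
Let $\wp(\Sigma,\alpha)\in(0,\infty]$ be the infimum of the periods of those closed Reeb orbits, simple or not, which are contractible in $M$. Here $\inf\emptyset=\infty$. For a compactly supported time-dependent function $H$ with time-one map $\phi_H$ put
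\[
\|H\|_+:=\int_0^1\max_M H_t\,dt,\qquad \|H\|_-:=\|-H\|_+,\qquad \|H\|:=\|H\|_++\|H\|_-.
\]
The Hofer norm $\|\phi\|$ is the infimum of $\|H\|$ over all $H$ with $\phi_H=\phi$.
\end{Def}

The purpose of this article is to give a simple proof of the main existence theorem of Albers and Frauenfelder \cite[Theorem A]{AF10}.

\begin{ThmA}
Every $\phi\in\Ham_c(M,\om)$ with $\|\phi\|<\wp(\Sigma,\alpha)$ has a leaf-wise intersection point.
\end{ThmA}

Here is the idea. Let $H$ generate $\phi$ and let $K\geq0$ be a thin bump function along $\Sigma$. We solve Floer's equation on the sphere for the loop of Hamiltonians
\[
0\longrightarrow H\longrightarrow H+K\longrightarrow K\longrightarrow 0 .
\]
Along the solution the action starts and ends at zero. The first and third arrows together raise it by at most $\|H\|$. If there is no leaf-wise intersection point, the second arrow does not lift it above the level $\|H\|_+$ allowed by the first, provided that we traverse it slowly. A point constraint forces the action to drop along the last arrow. In this way we find a periodic orbit of $K$ with action in $(0,\|H\|]$. But if $\|H\|<\wp(\Sigma,\alpha)$, the bump can be chosen to have no such orbit.

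\begin{Rmk}
In \cite{AF10} the hypersurface is assumed to bound a compact region. We do not need this. We also recover the contractibility of the leaf-wise intersection point, see Remark \ref{rmk:contractible}. The two further theorems of \cite{AF10}, on generic multiplicity and on hypersurfaces with non-zero Rabinowitz Floer homology, are not treated here.
\end{Rmk}

\subsection{History of the problem and related proofs}

Moser \cite{Mos78} and Banyaga \cite{Ban80} dealt with maps $C^1$-close to the identity. Results under a bound on the Hofer norm begin with Ekeland--Hofer \cite{EH89} and Hofer \cite{Hof90} in $\R^{2n}$, and were carried over to subcritical Stein manifolds by Ginzburg \cite{Gin07}. Some hypothesis on the hypersurface is necessary \cite{GG15}. Theorem A has been extended to higher codimension by G\"urel \cite{Gur10} and Kang \cite{Kan10}, and refined to a cup-length estimate by Albers--Momin \cite{AM10}. For coisotropic submanifolds fibered by their leaves see Ziltener \cite{Zil10} and Gironella--Zhang \cite{GZ26}.

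We know of two earlier approaches to Theorem A. That of \cite{AF10} works with the Rabinowitz action functional, whose gradient equation couples Floer's equation to an equation for a Lagrange multiplier. It requires an a priori bound on the multiplier, Fredholm theory on the cylinder with Morse--Bott ends, and an analysis of breaking. The approach of G\"urel \cite{Gur10} is the closest to ours. It requires an action selector, defined by filtered Floer homology (compare \cite{Sch00,FS07}), and a lower bound for the selector of a bump function, which is obtained from a continuation trajectory and auxiliary one-forms \cite[Lemma 3.1]{Gur10}. We take from her proof the thin bump $K$, the family $H+\sigma K$, and the final limit, in which an action bound controls the Reeb time.

Our contribution is the direct proof of Proposition \ref{prop:alternative} below, which together with an inspection of the actions of $K$ replaces both the selector and its lower bound. The proposition is in the spirit of the proofs of energy-capacity inequalities by selectors \cite{FGS04}, and could also be deduced from their properties. A selector can even be built without Floer homology, by a minimax over spaces of Floer cylinders \cite{AHS19}. The point of the present argument is that no selector has to be built and none of its properties has to be proved. All we need is that one equation on the closed surface $S^2$ has a solution through a given point. This fact is due to Gromov \cite{Gro85}; the appendix derives it from textbook elliptic theory. Extracting periodic orbits from long spheres is a classical device \cite{HV92}, \cite[Section 9.1]{MS12}, and slow homotopies are familiar as well, for instance from \cite{CF09}.

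\section{The action along a Floer sphere}

Let $S^1=\R/\Z$. A \emph{Hamiltonian} is a function $F\in C_c^\infty(S^1\times M)$, and its vector field is given by $\om(X_F,\cdot)=-dF_t$. By an \emph{orbit} of $F$ we always mean a contractible $1$-periodic orbit of $X_F$. The action of a loop $x:S^1\to M$ is
\[
\A_F(x):=\int_0^1F(t,x(t))\,dt-\int_{S^1}x^*\lambda .
\]
We say that $x$ \emph{meets} $\supp F$ if $(t,x(t))\in\supp F$ for some $t$. This property passes to uniform limits of loops. Theorem A will follow from an alternative in which no hypersurface appears.

\begin{Prop}\label{prop:alternative}
Let $H$ and $K$ be Hamiltonians with $K\geq0$ and $K\not\equiv0$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $K$ has an orbit with action in $(0,\|H\|]$.
\item[(ii)] For some $\sigma\in[0,1]$, the Hamiltonian $H+\sigma K$ has an orbit with action $\|H\|_+$ which meets $\supp K$.
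\end{enumerate}
\end{Prop}

Given $H$ and $K$, choose $f_0>1$ so large that both vanish outside the compact set $M_0:=M\setminus\{f>f_0\}$. Fix an $\om$-compatible almost complex structure $J$ with $df\circ J=-f\beta$ on the end. Lengths are measured with $\om(\cdot,J\cdot)$, and we write
\[
e_F(x):=\int_0^1|\dot x-X_F(t,x)|^2\,dt .
\]

\begin{Lemma}\label{lem:PS}
Let $F_n\to F$ in $C^1$, and let $x_n$ be smooth loops in $M_0$, contractible in $M$, with $e_{F_n}(x_n)\to0$. Then along a subsequence $x_n$ converges uniformly to an orbit $x$ of $F$, and $\A_{F_n}(x_n)\to\A_F(x)$.
\end{Lemma}

\begin{proof}
Embed $M$ in a Euclidean space. The $\dot x_n$ are bounded in $L^2$, so by the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a contractible loop $x$. Then $\dot x_n\to X_F(t,x)$ in $L^2$. Hence $\dot x=X_F(t,x)$ and $x_n\to x$ in $W^{1,2}$, which gives the convergence of the actions.
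\end{proof}

\begin{Def}
A \emph{homotopy} is a function $G\in C^\infty_c(\R\times S^1\times M)$ supported in $\R\times S^1\times M_0$. We write $G_s=G(s,\cdot,\cdot)$. Identify $\R\times S^1$ with $S^2\setminus\{0,\infty\}$ by $(s,t)\mapsto e^{2\pi(s+it)}$. A \emph{Floer sphere} for $G$ is a smooth map $u:S^2\to M_0$ which on $\R\times S^1$ satisfies
\begin{equation}\label{eq:Floer}
\partial_su+J(u)\big(\partial_tu-X_{G_s}(t,u)\big)=0 .
\end{equation}
\end{Def}

The loops $u(s):=u(s,\cdot)$ of a Floer sphere are contractible.

\begin{Lemma}\label{lem:action}
For a Floer sphere $u$, the function $a(s):=\A_{G_s}(u(s))$ tends to $0$ as $s\to\pm\infty$, and
\begin{equation}\label{eq:derivative}
a'(s)=\int_0^1(\partial_sG_s)(t,u(s,t))\,dt-e_{G_s}(u(s)).
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\int_{\R\times S^1}|\partial_su|^2\,ds\,dt\leq\ell(G):=\int_\R\|\partial_sG_s\|_+\,ds .
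\end{equation}
\end{Lemma}

\begin{proof}
We have $G_s=0$ for large $|s|$, and the loops $u(s)$ converge in $C^1$ to constants. Thus $a(\pm\infty)=0$. Differentiation gives
\[
a'(s)=\int_0^1\Big((\partial_sG_s)(t,u)-\om\big(\partial_su,\partial_tu-X_{G_s}\big)\Big)dt .
\]
By \eqref{eq:Floer} we have $\om(\partial_su,\partial_tu-X_{G_s})=|\partial_su|^2=|\partial_tu-X_{G_s}|^2$. This proves \eqref{eq:derivative}, and integration over $\R$ yields \eqref{eq:energy}.
\end{proof}

The only analytic input is the following form of Gromov's existence theorem. It is proved in Appendix \ref{app}.

\begin{Thm}\label{thm:Gromov}
\textup{(a)} For every homotopy $G$ and all $z_0\in S^2$, $p\in M_0$ there is a Floer sphere with $u(z_0)=p$.

\textup{(b)} Let $u_n$ be Floer spheres for homotopies $G^n$. If the sequence $G^n$ is bounded in each $C^k$ and $\ell(G^n)$ is bounded, then $|du_n|$ is bounded on $\R\times S^1$, uniformly in $n$.
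\end{Thm}

\subsection{Proof of Proposition \ref{prop:alternative}}

We assume that (ii) fails and prove (i). Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, $0\leq\chi'\leq2$ and $\chi'(\frac12)>0$. For integers $N\geq1$ define
\[
G^N_s:=\Big(\chi\big(\tfrac sN+4\big)-\chi\big(\tfrac sN+2\big)\Big)H+\Big(\chi\big(\tfrac sN+3\big)-\chi(s)\Big)K .
\]
This homotopy vanishes for $s\notin[-4N,1]$ and passes through five stages:
\[
\begin{array}{c|c|c|c|c|c}
s&[-4N,-3N]&[-3N,-2N]&[-2N,-N]&[-N,0]&[0,1]\\ \hline
G^N_s&0\to H&H\to H+K&H+K\to K&K&K\to0
\end{array}
\]
The $G^N$ are bounded in each $C^k$, and $\ell(G^N)=\|H\|+\|K\|$. Pick $(t_0,p)$ with $K(t_0,p)>0$ and put $z_0:=(\frac12,t_0)$. Theorem \ref{thm:Gromov}(a) provides Floer spheres $u_N$ for $G^N$ with $u_N(z_0)=p$. Let $a_N(s):=\A_{G^N_s}(u_N(s))$.

\medskip
\noindent\underline{Claim 1}: There is $\delta>0$ such that $a_N(0)\geq\delta$ for all $N$.

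\begin{proof}[Proof of Claim 1]
Integrating \eqref{eq:derivative} over $[0,\infty)$ gives
\[
a_N(0)\geq\int_0^1\!\!\int_0^1\chi'(s)\,K(t,u_N(s,t))\,dt\,ds .
\]
The integrand is non-negative, and at $z_0$ it equals $\chi'(\frac12)K(t_0,p)>0$. By Theorem \ref{thm:Gromov}(b) it has a Lipschitz constant independent of $N$. The claim follows.
\end{proof}

\noindent\underline{Claim 2}: For large $N$ we have $a_N(-2N)\leq\|H\|_+$.

\begin{proof}[Proof of Claim 2]
There is $\kappa>0$ such that, for all $\sigma\in[0,1]$ and all smooth contractible loops $x$ in $M_0$ which meet $\supp K$,
\begin{equation}\label{eq:barrier}
\big|\A_{H+\sigma K}(x)-\|H\|_+\big|\leq\kappa\quad\Longrightarrow\quad e_{H+\sigma K}(x)\geq\kappa .
\end{equation}
Otherwise Lemma \ref{lem:PS}, applied to counterexamples for $\kappa=1/n$ with $\sigma$ convergent, would give an orbit as in (ii).

Let $N\geq2\|K\|_+/\kappa$, and let $s\in[-3N,-2N]$ be such that $\big|a_N(s)-\|H\|_+\big|\leq\kappa$. If $u_N(s)$ does not meet $\supp K$, the integral in \eqref{eq:derivative} vanishes. If it does, the integral is at most $2\|K\|_+/N\leq\kappa$, whereas $e_{G^N_s}(u_N(s))\geq\kappa$ by \eqref{eq:barrier}. In both cases $a_N'(s)\leq0$.

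So on $[-3N,-2N]$ the function $a_N$ is non-increasing whenever its value is within $\kappa$ of $\|H\|_+$, and it cannot cross this level upwards. Finally, integrating \eqref{eq:derivative} over $(-\infty,-3N]$ shows that $a_N(-3N)\leq\|H\|_+$.
\end{proof}

By \eqref{eq:derivative} the action grows by at most $\|H\|_-$ on $[-2N,-N]$. Hence $a_N(-N)\leq\|H\|$ for large $N$. On $[-N,0]$ we have $a_N'(s)=-e_K(u_N(s))\leq0$, and $a_N(0)\geq\delta$. By the mean value theorem one of the loops $x_N=u_N(s_N)$, $s_N\in[-N,0]$, satisfies
\[
\delta\leq\A_K(x_N)\leq\|H\|,\qquad e_K(x_N)\leq\|H\|/N .
\]
Lemma \ref{lem:PS} now gives an orbit of $K$ with action in $[\delta,\|H\|]$. This is (i).\qed

\subsection{Proof of Theorem A}

Write $\wp=\wp(\Sigma,\alpha)$. Choose $H$ and $b\in\R$ with $\phi_H=\phi$ and $\|H\|<b<\wp$. A monotone reparametrization of time changes neither $\phi_H$ nor $\|H\|$, so we may assume that $H$ is supported in $(\frac12,1)\times M$. Fix a smooth function $\rho\geq0$ on $S^1$ with support in $(0,\frac12)$ and integral $1$.

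Define $Y$ by $\om(Y,\cdot)=\lambda$. This vector field is transverse to $\Sigma$, because $\om(Y,R)=1$ while $\om(\cdot,R)$ vanishes on $T\Sigma$. Since $\mathcal{L}_Y\lambda=\lambda$ and $\lambda(Y)=0$, flowing from $y\in\Sigma$ along $Y$ for time $\log r$ gives coordinates $(r,y)$ on a collar of $\Sigma=\{r=1\}$ in which $\lambda=r\alpha$.

Let $\epsilon\in(0,\frac12)$ be so small that the collar contains $[1-\epsilon,1+\epsilon]\times\Sigma$ and $(1-\epsilon)\wp>b$. Choose a smooth function $k:\R\to[0,b]$, supported in $[1-\epsilon,1+\epsilon]$, with $k(1)=b$ and with no critical values other than $0$ and $b$. Put
\[
K(t,r,y):=\rho(t)k(r)
\]
on the collar and $K:=0$ elsewhere. Then $X_K=\rho(t)k'(r)R$.

We first exclude case (i) of Proposition \ref{prop:alternative}. Orbits of $K$ outside the collar are constant and have action $0$. An orbit in the collar stays on one level $r$ and has action $k(r)-rk'(r)$. If $k'(r)=0$, this is $0$ or $b$. If $k'(r)\neq0$, the orbit projects, up to parametrization and direction, to a closed Reeb orbit of period $|k'(r)|$ which is contractible in $M$. Then $|rk'(r)|\geq(1-\epsilon)\wp>b$, so the action is negative or greater than $b$. In no case does it lie in $(0,\|H\|]$.

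Therefore (ii) holds: some $H+\sigma K$ has an orbit $x$ with action $\|H\|_+$ which meets $\supp K$. This orbit follows $\sigma X_K$ during $[0,\frac12]$ and $X_H$ during $[\frac12,1]$. Thus $x(0)=(r,y)$ and $x(\frac12)=(r,\theta^T(y))$ with $T=\sigma k'(r)$, and
\begin{equation}\label{eq:almost}
\phi\big(r,\theta^T(y)\big)=(r,y),\qquad|r-1|\leq\epsilon .
\end{equation}
Its action is
\[
\|H\|_+=\sigma k(r)-rT+\int_0^1\big(H-\lambda(X_H)\big)(t,x(t))\,dt .
\]
It follows that
\[
|T|\leq2\big(\|H\|_++b+\max|H-\lambda(X_H)|\big),
\]
and this bound is independent of $\epsilon$. Hence along some sequence $\epsilon\to0$ the triples $(r,y,T)$ converge to a triple $(1,y_*,T_*)$. By \eqref{eq:almost} we have $\phi(\theta^{T_*}(y_*))=y_*$, so $\theta^{T_*}(y_*)$ is a leaf-wise intersection point.\qed

\begin{Rmk}\label{rmk:contractible}
The contractible loops $x$ converge uniformly to the loop formed by the Reeb segment from $y_*$ to $\theta^{T_*}(y_*)$ and the trajectory of $H$ back to $y_*$. So this loop is contractible too. The same then holds for any other compactly supported Hamiltonian generating $\phi$. Indeed, the two isotopies differ by a compactly supported loop of diffeomorphisms. Every component of $M$ is non-compact, so each trajectory of this loop is freely homotopic to a constant one.
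\end{Rmk}

\appendix

\section{Floer spheres exist}\label{app}

For completeness we prove Theorem \ref{thm:Gromov}. The argument is Gromov's continuity method \cite{Gro85}, and nothing in it is new.

\subsection{Preparations}

In any holomorphic chart $z=s+it$ of $S^2$, equation \eqref{eq:Floer} has the form
\begin{equation}\label{eq:local}
\partial_sv+J(v)\partial_tv=Z(z,v),
\end{equation}
where $Z$ is a smooth $z$-dependent vector field on $M$. This includes charts around the poles, since $G_s=0$ for large $|s|$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Solutions of \eqref{eq:local} of class $W^{1,4}$ are smooth. If $v_n$ are solutions with values in a compact set, with $|dv_n|$ uniformly bounded, and with right-hand sides $Z_n$ bounded in each $C^k$, then a subsequence converges in $C^\infty_{\mathrm{loc}}$. See \cite[Appendix B.4]{MS12}, applied to the graphs as in \cite[Section 8.1]{MS12}.
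\item[(F2)] A $J$-holomorphic map $w:\CC\to M$ with relatively compact image and $\int|dw|^2<\infty$ extends smoothly to $S^2$ \cite[Theorem 4.1.2]{MS12}.
\item[(F3)] A real linear Cauchy--Riemann operator $W^{1,4}\to L^4$ on a topologically trivial complex vector bundle over $S^2$ is Fredholm, and its index is the real rank of the bundle \cite[Theorem C.1.10]{MS12}.
\end{enumerate}
Since $\om$ is exact, Stokes' theorem shows that every $J$-holomorphic sphere in $M$ is constant.

\begin{Lemma}\label{lem:bubble}
Let $D\subset\CC$ be the closed unit disc. Let $v_n:D\to M_0$ be smooth solutions of \eqref{eq:local}, with right-hand sides $Z_n$ bounded in each $C^k$. If $\int_D|dv_n|^2$ is bounded, then so is $\max_{z\in D}(1-|z|)|dv_n(z)|$.
\end{Lemma}

\begin{proof}
Let the maximum be attained at $z_n$, put $c_n:=|dv_n(z_n)|$, and suppose that $(1-|z_n|)c_n\to\infty$ along a subsequence. On the discs $|z|\leq\frac12(1-|z_n|)c_n$ the maps $w_n(z):=v_n(z_n+z/c_n)$ satisfy $|dw_n|\leq2$ and $|dw_n(0)|=1$. They solve \eqref{eq:local} with right-hand sides tending to zero in each $C^k$. By (F1) a subsequence converges to a non-constant $J$-holomorphic map $w:\CC\to M_0$ with $\int|dw|^2<\infty$. By (F2) we obtain a non-constant $J$-holomorphic sphere, which is impossible.
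\end{proof}

\subsection{Proof of Theorem \ref{thm:Gromov}}

We begin with (b). By \eqref{eq:energy} and the identity $\partial_tu_n=J\partial_su_n+X_{G^n_s}$, the integrals of $|du_n|^2$ over unit discs in the universal cover of $\R\times S^1$ are bounded, independently of $n$ and of the disc. Lemma \ref{lem:bubble} bounds $|du_n|$ at the centers of these discs.

For (a), let $\B$ be the Banach manifold of null-homotopic maps $u\in W^{1,4}(S^2,M)$ with $u(z_0)=p$. Over $[0,1]\times\B$ consider the smooth section
\[
\F(\tau,u):=\big(du-\tau X_G(u)\otimes dt\big)^{0,1}
\]
of the bundle of $u^*TM$-valued $(0,1)$-forms of class $L^4$. Its zero set $\M$ consists of pairs $(\tau,u)$ in which $u$ is smooth and solves \eqref{eq:Floer} for $\tau G$. At such a pair the linearization $D_u\F$ in $u$ is a Cauchy--Riemann operator on $u^*TM$, restricted to the sections vanishing at $z_0$. By (F3) it is Fredholm of index $0$.

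\emph{The solutions stay in $M_0$.} On the preimage of $\{f>f_0\}$ the map $u$ is $J$-holomorphic. Since $-d(df\circ J)=\om$, in holomorphic coordinates we have $\Delta(f\circ u)=|\partial_su|^2\geq0$ there. If this preimage were non-empty, $f\circ u$ would attain a maximum on it. By the strong maximum principle the set of maximum points would be open and closed in $S^2$, contradicting $u(z_0)\in M_0$.

\emph{The space $\M$ is compact.} By \eqref{eq:energy} and the compactness of $\supp G$, the conformally invariant integral $\int_{S^2}|du|^2$ is bounded on $\M$. Lemma \ref{lem:bubble}, applied in finitely many charts, bounds $|du|$ in the round metric. Compactness follows from (F1).

\emph{For $\tau=0$ there is exactly one solution, and it is regular.} The solution is the constant map $p$. At this map $D_u\F$ is the standard operator $\bar\partial$ on maps $S^2\to T_pM$ vanishing at $z_0$. It is injective by Liouville's theorem, hence bijective.

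Suppose now that there is no solution for $\tau=1$. The points of $\M$ at which $D_u\F$ is not onto form a compact subset of $\{0<\tau<1\}$. Choose finitely many smooth sections $\nu_1,\dots,\nu_m$ which vanish for $\tau\in\{0,1\}$ and span the cokernel at each of these points. (Smooth cut-off functions exist, because the fourth power of the $W^{1,4}$-norm is smooth.) By the implicit function theorem, the solutions $(\tau,u,q)\in[0,1]\times\B\times\R^m$ of
\[
\F(\tau,u)+\sum_{i=1}^mq_i\,\nu_i(\tau,u)=0
\]
near $\M\times\{0\}$ form a manifold of dimension $m+1$, whose boundary consists of the points $(0,p,q)$. Let $Q$ be a compact neighborhood of $\M\times\{0\}$ in this manifold. On the frontier of $Q$ the function $|q|$ has a positive lower bound. By Sard's theorem the projection $Q\to\R^m$ has arbitrarily small regular values $q$. The preimage of a sufficiently small one is a compact $1$-manifold with the single boundary point $(0,p,q)$. This is impossible, so there is a solution for $\tau=1$.\qed

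\end{document}
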